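\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\DeclareMathOperator{\Prob}{\mathsf{Prob}}

\title{\bf A short proof of flocking in noisy environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Agents that repeatedly average their states tend to agree, and one would like to know how much of this tendency survives when the averaging is disturbed. For flocks the question goes back to Vicsek et al.~\cite{Vicsek}. For the model of Cucker and Smale~\cite{CS} it was answered by Cucker and Mordecki~\cite{CM}. This note gives a short proof of their result.

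There are $k\geq2$ birds, with positions $\bx_i\in\R^3$ and velocities $\bv_i\in\R^3$. Given $K>0$ and $\alpha\geq0$, put
$$
 a_{ij}=\frac{K}{(1+\|\bx_i-\bx_j\|)^\alpha},\qquad
 (L_x\bv)_i=\sum_{j=1}^k a_{ij}(\bv_i-\bv_j).
$$
With time step $h>0$ and a noise $\bH$ taking values in $(\R^3)^k$, the flock evolves by
\begin{equation}\label{D}\tag{D}
 \bx[t+1]=\bx[t]+h\bv[t],\qquad
 \bv[t+1]=(\Id-hL_{x[t]})\bv[t]+h\bH[t],
\end{equation}
where $[t]$ stands for time $th$. In continuous time it evolves by
\begin{equation}\label{C}\tag{C}
 \bx'=\bv,\qquad \bv'=-L_x\bv+\bH.
\end{equation}
Theorems~\ref{th:disc} and~\ref{th:cont} give the precise form of the following statement.
\medskip

\noindent{\bf Main result} (Cucker and Mordecki)\quad
{\sl Suppose that $\alpha<1$, or that the initial velocities are close enough for the given initial positions. In discrete time suppose also that $h$ is small. Then the velocities come within $\nu$ of alignment in a time logarithmic in $1/\nu$, with an explicit lower bound on the probability of this event.}
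\medskip

The proof in~\cite{CM} derives a nonlinear inequality for the running maximum of the flock's dispersion. It locates the roots of the corresponding function in three regimes and rules out jumps of the trajectory between them. It then starts again in continuous time, with differential inequalities, and ends with Davies's inequality~\cite{Davies} for the maximum of a smooth Gaussian process. Shang's generalization~\cite{Shang} treats the dynamics in the same way. For the model without noise, Ha and Liu~\cite{HL} found a much shorter proof, based on a Lyapunov functional in which growth of the dispersion is paid for by a decrease in the spread of the velocities.

We borrow this last idea, in a linear form, together with the common device of fixing a bound for the dispersion first and verifying it afterwards (see, e.g., \cite{DHK}). Our observation is that a single telescoping sum then handles the noise too, as soon as its \emph{average} size is small (Proposition~\ref{prop:disc}). No roots, exit times or differential inequalities are needed. The estimate is uniform in $h$, so it covers continuous time as well; for a study of this limit without noise see~\cite{HZ}. All probabilities to be estimated then involve finitely many random variables, and Davies's inequality gives way to measuring an arc of a circle. That computation (Lemma~\ref{lem:arc}) is known in statistics; see~\cite{Hunter,Worsley,Efron}. Apart from textbook facts on Gaussian variables, differential equations and Euler's method, everything is proved below.

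The statements in~\cite{CM}, which we quote from the arXiv version, contain some slips in their constants and are false if read literally. We prove the corrected statements, that is, those which the argument in~\cite{CM} yields, with weaker conditions on $h$ and, for $\alpha>1$, with half the time. Remarks~\ref{rem:round}--\ref{rem:sigma} go through the differences. They give counterexamples to three printed constants and recover a fourth outside a range which they specify. The proofs do not depend on these remarks.

\section{Some preliminaries}

\subsection{Laplacians and nearly-alignment}

Let $\Delta=\{(w,\ldots,w)\mid w\in\R^3\}$. Write $x,v,H$ for the orthogonal projections of $\bx,\bv,\bH$ on $\Delta^\perp$, a space of dimension $3k-3$. The map $L_x$ is symmetric, vanishes on $\Delta$, and depends on $\bx$ only through $x$. Hence $x,v,H$ satisfy the same equations as $\bx,\bv,\bH$.

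\begin{definition}
The flock is \emph{$\nu$-nearly-aligned} at a given time if $\|v\|\leq\nu$ at that time.
\end{definition}

We need one standard estimate (cf.~\cite{CS}).

\begin{lemma}\label{lem:lap}
If $hkK\leq1$ and $\gamma\leq kK/(1+\sqrt2\|x\|)^\alpha$, then $\|(\Id-hL_x)v\|\leq(1-h\gamma)\|v\|$ for all $v\in\Delta^\perp$.
\end{lemma}

\begin{proof}
For $i\neq j$ we have $\|x_i-x_j\|\leq\|x_i\|+\|x_j\|\leq\sqrt2\|x\|$, so $\gamma/k\leq a_{ij}\leq K$. For $v\in\Delta^\perp$,
$$
 \langle L_xv,v\rangle=\sum_{i<j}a_{ij}\|v_i-v_j\|^2
 \qquad\text{and}\qquad
 \sum_{i<j}\|v_i-v_j\|^2=k\|v\|^2.
$$
Thus the eigenvalues of $L_x$ on $\Delta^\perp$ lie in $[\gamma,kK]$, and those of $\Id-hL_x$ lie in $[0,1-h\gamma]$.
\end{proof}

\subsection{Constants attached to the initial state}\label{sec:const}

Fix $0<\nu<\|v(0)\|$. As in~\cite{CM}, let
$$
 \ba=\frac{2\sqrt2}{kK}\|v(0)\|,\qquad \bb=1+\sqrt2\|x(0)\|,
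$$
and consider the following three hypotheses, each with its value of $U_0$:
$$
\begin{array}{lll}
 \textbf{(i)} & \alpha<1, & U_0=\max\{(2\ba)^{\frac1{1-\alpha}},2\bb\};\\[6pt]
 \textbf{(ii)} & \alpha=1\text{ and }\ba<1, & U_0=\dfrac{\bb}{1-\ba};\\[10pt]
 \textbf{(iii)} & \alpha>1\text{ and }
 \Big(\dfrac1{\alpha\ba}\Big)^{\frac1{\alpha-1}}\dfrac{\alpha-1}{\alpha}>\bb,\qquad
 & U_0=\dfrac{\alpha}{\alpha-1}\bb.
\end{array}
$$
One of them is assumed from now on. Put
$$
 \lambda=\frac{kK}{U_0^\alpha},\qquad
 \HH_0=2^{-\alpha-1}\lambda,\qquad
 \mu=\begin{cases}\lambda/2&\text{if }\alpha\leq1\\ \lambda&\text{if }\alpha>1,\end{cases}\qquad
 T=\frac1\mu\ln\frac{\|v(0)\|}{\nu}.
$$
Here $\HH_0$ is the constant of the same name in~\cite{CM}. The hypotheses are used only through the next inequality.

\begin{lemma}\label{lem:const}
Let $U=\bb+\sqrt2\|v(0)\|/\mu$. Then $\mu+\HH_0\leq kK/U^\alpha$.
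\end{lemma}

\begin{proof}
Note that $\HH_0\leq\lambda/2$. If $\alpha\leq1$, then $U=\bb+\ba U_0^\alpha$. In case (i) both terms are at most $U_0/2$, and in case (ii) they add up to $U_0$. So $kK/U^\alpha\geq\lambda\geq\mu+\HH_0$.

Hypothesis (iii) says that $\ba U_0^{\alpha-1}<1/\alpha$. In this case $U=\bb+\frac12\ba U_0^\alpha\leq(1-\frac1{2\alpha})U_0$, and so $kK/U^\alpha\geq e^{1/2}\lambda\geq\frac32\lambda\geq\mu+\HH_0$.
\end{proof}

\section{Discrete time}

\subsection{Statement of the result}

The vectors $\bH[0],\bH[1],\ldots$ are independent. In the \emph{uniform case} each is uniformly distributed in the ball of radius $r$ about the origin of $\R^{3k}$. In the \emph{Gaussian case} each has law $N(0,\sigma^2\Id_{3k})$.

\begin{theorem}\label{th:disc}
Suppose that $hkK\leq1$ and that one of {\rm(i)--(iii)} holds. Then the solution of~\eqref{D} becomes $\nu$-nearly-aligned within $N=\lceil T/h\rceil$ iterations with probability at least
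$$
 \min\Big\{1,\frac{\HH_0\nu}{r}\Big\}^{3kN}
$$
in the uniform case, and at least
$$
 \left(\int_0^{(\HH_0\nu)^2/(2\sigma^2)}
 \frac{t^{\frac{3k-5}2}}{\Gamma\big(\frac{3k-3}2\big)}e^{-t}\,dt\right)^{N}
$$
in the Gaussian case.
\end{theorem}

\begin{remark}\label{rem:round}
The hypotheses of \cite[Theorem~1]{CM} imply ours. They include $h<1/(2(k-1)\sqrt kK)$, which gives $hkK\leq1$, as well as a second bound on $h$ and a stronger form of (iii), neither of which we need. The number of iterations there is $T_0=\frac2{h\lambda}\ln(\|v(0)\|/\nu)$. Our $T/h$ equals $T_0$ for $\alpha\leq1$ and $T_0/2$ for $\alpha>1$.

In~\cite{CM}, $T_0$ is treated as an integer. It has to be rounded up, both as a time and as an exponent. Indeed, as $\nu\uparrow\|v(0)\|$ we have $T_0\to0$ and the unrounded probability bounds tend to $1$. Yet at least one iteration is needed, and one Gaussian step fails with probability bounded away from $0$.
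\end{remark}

\begin{remark}\label{rem:chi}
Let $s=\HH_0\nu/\sigma$. The upper limit of the integral is printed in~\cite{CM} as $\sqrt{s/2}$, whereas the chi-square law invoked there gives our $s^2/2$. For $s^3\geq2$ our bound implies the printed one. For small $s$ the printed one can fail. To see this, choose $\nu$ so that $T_0=1$ and let $\sigma\to\infty$. The vector $v[1]$ is Gaussian with covariance $h^2\sigma^2\Id$ in dimension $d=3k-3$. Hence $\Prob(\|v[1]\|\leq\nu)=O(\sigma^{-d})$, while the printed lower bound has order $\sigma^{-d/4}$.
\end{remark}

\subsection{Noise bounded on average}

The following deterministic statement contains all the dynamics of this paper.

\begin{proposition}\label{prop:disc}
Let $hkK\leq1$ and $N=\lceil T/h\rceil$. If
\begin{equation}\label{eq:mean}
 \frac1N\sum_{t=0}^{N-1}\|H[t]\|\leq\HH_0\nu,
\end{equation}
then the solution of~\eqref{D} satisfies $\|v[t]\|\leq\nu$ for some $t\leq N$.
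\end{proposition}

\begin{proof}
Write $y_t=\|v[t]\|$ and $\gamma=\mu+\HH_0$. Since $h\mu\leq hkK\leq1$, we have $Nh\mu\leq\ln(y_0/\nu)+1\leq y_0/\nu$. So \eqref{eq:mean} gives $h\sum_{t<N}\|H[t]\|\leq\HH_0y_0/\mu$. We claim that, for $0\leq t<N$,
\begin{equation}\label{eq:step}
 y_{t+1}\leq(1-h\gamma)y_t+h\|H[t]\|.
\end{equation}
Suppose this is known for all indices $s<t$ (there are none if $t=0$). Adding those inequalities we get
$$
 \gamma h\sum_{s<t}y_s\;\leq\;y_0-y_t+h\sum_{s<t}\|H[s]\|
 \;\leq\;y_0+\frac{\HH_0y_0}{\mu}\;=\;\gamma\,\frac{y_0}{\mu}.
$$
Therefore $\|x[t]\|\leq\|x(0)\|+y_0/\mu$, that is, $1+\sqrt2\|x[t]\|\leq U$. Lemmas~\ref{lem:lap} and~\ref{lem:const} now give \eqref{eq:step} for the index $t$, and the claim follows.

If $y_t>\nu$ for all $t<N$, then \eqref{eq:step} yields $y_{t+1}\leq y_t\exp(-h\gamma+h\|H[t]\|/\nu)$. Multiplying these inequalities and using \eqref{eq:mean},
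\[
 y_N\leq y_0e^{-Nh\gamma+Nh\HH_0}=y_0e^{-Nh\mu}\leq y_0e^{-\mu T}=\nu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:disc}}

Let $p=\Prob(\|H[0]\|\leq\HH_0\nu)$. By independence, \eqref{eq:mean} holds with probability at least $p^N$. In the uniform case, $\|H[0]\|\leq\|\bH[0]\|$ gives $p\geq\min\{1,\HH_0\nu/r\}^{3k}$. In the Gaussian case $H[0]/\sigma$ is a standard Gaussian vector of $\Delta^\perp$. Hence $\|H[0]\|^2/(2\sigma^2)$ has the Gamma law of parameter $(3k-3)/2$, and $p$ is the integral in the statement. Now apply Proposition~\ref{prop:disc}.\qed

\section{Continuous time}

\subsection{The noise process}\label{sec:noise}

Let $\sigma,\delta>0$, and let $\psi\geq0$ be a nonzero $C^1$ function supported in $[-\frac12,\frac12]$. In the model of~\cite{CM}, the $3k$ coordinates of $\bH(t)$ are independent copies of
\begin{equation}\label{eq:noise}
 e(t)=\frac{\sigma}{\sqrt\delta}\int_\R\psi\Big(\frac{t-s}\delta\Big)\,dW(s)
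 =\frac{\sigma}{\delta^{3/2}}\int_\R\dot\psi\Big(\frac{t-s}\delta\Big)W(s)\,ds,
\end{equation}
where $W$ is a two-sided Wiener process. This is a centered Gaussian process, and the second expression shows that its paths are continuous. With norms of functions taken in $L^2(\R)$, the It\^o isometry gives
\begin{equation}\label{eq:iso}
 \mathbf E\,e(t)^2=\sigma^2\|\psi\|^2,\qquad
 \mathbf E\,(e(t+h)-e(t))^2=\sigma^2\|\psi(\cdot+h/\delta)-\psi\|^2.
\end{equation}
In~\cite{CM} the kernel has integral $1$, but $\sigma^2$ is used as the variance of $e(t)$, which calls for $\|\psi\|=1$ instead. We normalize by $\|\psi\|=1$. No process is lost, since replacing $(\sigma,\psi)$ by $(\sigma\|\psi\|,\psi/\|\psi\|)$ does not change~\eqref{eq:noise}.

\subsection{Statement of the result}

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and write $c_+=\max\{c,0\}$.

\begin{theorem}\label{th:cont}
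For every initial state, system~\eqref{C} with the noise of \S\ref{sec:noise} has a unique solution, defined on all of $\R$. Suppose that one of {\rm(i)--(iii)} holds, and let $u=\HH_0\nu/(\sigma\sqrt{3k})$. Then the flock becomes $\nu$-nearly-aligned by time $T$ with probability at least
\begin{equation}\label{eq:P1}
 \left\{2\Phi(u)-\frac{2T\|\dot\psi\|}{\delta\sqrt{2\pi}}\,\varphi(u)-1\right\}_+^{3k}.
\end{equation}
This probability is also at least
\begin{equation}\label{eq:P2}
 1-2^{\frac{3k-3}2}e^{-3ku^2/4}.
\end{equation}
\end{theorem}

The bound \eqref{eq:P1} corresponds to \cite[Theorem~3]{CM}, where the positive part is left implicit. The bound \eqref{eq:P2}, in which $T$, $\delta$ and $\psi$ do not appear, is a by-product of working with averages.

\begin{remark}\label{rem:time}
The time printed in \cite[Theorem~3]{CM} is $T_0=\lambda^{-1}\ln(\|v(0)\|/\nu)$, although the decay rate derived in the proof there is only $\lambda/2$. For $\alpha>1$ our $T$ equals $T_0$. For $\alpha\leq1$ it equals $2T_0$, and the statement with $T_0$ is false in general.

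Indeed, let $\alpha=0$, so that $L_x=\lambda\Id$ on $\Delta^\perp$. Solving \eqref{C} and projecting on the direction of $v(0)$ gives
$$
 \|v(t)\|\geq\nu e^{\lambda(T_0-t)}+\sigma g(t),\qquad
 g(t)=\int_0^te^{-\lambda(t-s)}
 \Big\langle\frac{H(s)}\sigma,\frac{v(0)}{\|v(0)\|}\Big\rangle ds.
$$
The process $g$ is continuous and does not depend on $\sigma$. The variable $g(T_0)$ is centered Gaussian, with positive variance because $\psi\geq0$. On the event $g(T_0)>0$, which has probability $1/2$, we get $\|v\|>\nu$ throughout $[0,T_0]$ once $\sigma$ is small enough. But the printed probability bound tends to $1$ as $\sigma\to0$.

The example carries over to $\alpha=1$. Take $x(0)=0$, multiply $v(0)$, $\nu$ and $\sigma$ by $\varepsilon$, and let $\varepsilon\to0$. Then $U_0\to1$, and $v/\varepsilon$ converges locally uniformly to the solution just considered.
\end{remark}

\begin{remark}\label{rem:sigma}
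In~\cite{CM} the middle term of \eqref{eq:P1} carries an extra factor $\sigma$. It arises in Proposition~6 there, where Davies's inequality is applied with the variance of the derivative of $e$ in place of that of $e/\sigma$. Applied to $e/\sigma$, the inequality gives \eqref{eq:P1}.

For $\sigma\geq1$, \eqref{eq:P1} implies the bound with the extra factor. For any $\sigma$, so does \eqref{eq:P2}, provided $z=e^{-u^2}\leq\frac14$. To check this, enclose the square $[-u,u]^2$ in the disc of radius $\sqrt2u$, which gives $(2\Phi(u)-1)^2\leq1-z$. Since $3k/2\geq2$, it follows that
$$
 (2\Phi(u)-1)^{3k}\leq(1-z)^2\leq1-\sqrt2\,z\leq1-2^{-3/2}(2\sqrt z)^{3k/2},
$$
and the last expression is \eqref{eq:P2}. There remains the range $\sigma<1$, $u^2<\ln4$, in which the printed bound is below $(3/4)^{3k/2}<1/2$. There we prove \eqref{eq:P1} and make no claim about the version with the extra factor.
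\end{remark}

\subsection{Noise bounded on average}

We use the following classical facts (see, e.g., \cite[Chapter~I]{HNW}). Let $f(t,z)$ be continuous on $\R\times\R^n$ and Lipschitz in $z$ on bounded sets, with $\|f(t,z)\|\leq c(t)(1+\|z\|)$ for some continuous $c$. Then $z'=f(t,z)$ has a unique solution on $\R$ for each $z(0)$. Moreover, the Euler iterates $z_0=z(0)$, $z_{j+1}=z_j+hf(jh,z_j)$, with $h=T/N$, satisfy $\max_{j\leq N}\|z_j-z(jh)\|\to0$ as $N\to\infty$.

These facts apply to \eqref{C} for each continuous path $\bH$, because $L_x$ is Lipschitz in $x$ and $\|L_x\|\leq kK$. This proves the first assertion of Theorem~\ref{th:cont}. Now put
$$
 M_N=\frac1N\sum_{j=0}^{N-1}\|H(jT/N)\|.
$$

\begin{proposition}\label{prop:cont}
If $M_N\leq\HH_0\nu$ for infinitely many $N$, then the solution of~\eqref{C} satisfies $\min_{0\leq t\leq T}\|v(t)\|\leq\nu$.
\end{proposition}

\begin{proof}
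The Euler scheme for \eqref{C} is \eqref{D}, with $h=T/N$ and $H[j]=H(jh)$. For every large $N$ with $M_N\leq\HH_0\nu$, Proposition~\ref{prop:disc} provides $j\leq N$ such that the $j$th iterate is $\nu$-nearly-aligned. Hence the minimum in the statement is at most $\nu+o(1)$ as $N\to\infty$ through these values.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cont}}

\begin{lemma}\label{lem:arc}
Let $\xi_0,\ldots,\xi_N$ be jointly Gaussian standard normal variables, with consecutive ones having correlation $\cos\theta$, where $0\leq\theta\leq\pi$. Then, for $u>0$,
$$
 \Prob\Big(\max_{j}|\xi_j|\leq u\Big)\geq2\Phi(u)-1-\frac{N\theta}{\pi}e^{-u^2/2}.
$$
\end{lemma}

\begin{proof}
If $|\xi_0|\leq u<\max_j|\xi_j|$, then $|\xi_j|\leq u<|\xi_{j+1}|$ for some $j<N$. By symmetry it suffices to show that $\Prob(\xi_j\leq u<\xi_{j+1})\leq\frac\theta{2\pi}e^{-u^2/2}$.

The pair $(\xi_j,\xi_{j+1})$ has the law of $(R\cos\Theta,R\cos(\Theta-\theta))$, where $R,\Theta$ are the polar coordinates of a standard Gaussian vector in the plane. Our event requires $R>u$, which has probability $e^{-u^2/2}$. Given such an $R$, it says that the uniform angle $\Theta$ lies in $(I+\theta)\setminus I$, where $I$ is the arc $\{\beta\mid R\cos\beta>u\}$. This set has length at most $\theta$.
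\end{proof}

By Proposition~\ref{prop:cont} and Fatou's lemma, the probability of $\nu$-nearly-alignment by time $T$ is at least $\limsup_N\Prob(M_N\leq\HH_0\nu)$.

To obtain \eqref{eq:P1}, let $h=T/N$ and $\xi_j=e(jh)/\sigma$. By \eqref{eq:iso} these variables satisfy the hypothesis of Lemma~\ref{lem:arc}, with the angle $\theta_N$ given by
$$
 2\sin(\theta_N/2)=\|\psi(\cdot+h/\delta)-\psi\|.
$$
Since $\psi$ is $C^1$ with compact support, $N\theta_N\to T\|\dot\psi\|/\delta$. If all $3k$ coordinates of $\bH$ lie in $[-\sigma u,\sigma u]$ at the times $0,h,\ldots,Nh$, then $M_N\leq\sigma u\sqrt{3k}=\HH_0\nu$. The coordinates are independent, so
$$
 \Prob(M_N\leq\HH_0\nu)\geq
 \Big\{2\Phi(u)-1-\frac{N\theta_N}{\pi}e^{-u^2/2}\Big\}_+^{3k}.
$$
The right-hand side converges to \eqref{eq:P1}.

To obtain \eqref{eq:P2}, recall that each $H(t)/\sigma$ is a standard Gaussian vector in dimension $3k-3$. By the convexity of $s\mapsto e^{s^2/(4\sigma^2)}$,
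$$
 \mathbf E\,e^{M_N^2/(4\sigma^2)}\leq\mathbf E\,e^{\|H(0)\|^2/(4\sigma^2)}=2^{\frac{3k-3}2}.
$$
Markov's inequality then gives $\Prob(M_N>\HH_0\nu)\leq2^{\frac{3k-3}2}e^{-3ku^2/4}$ for every $N$.\qed

{\small
\begin{thebibliography}{99}

\bibitem{CM} F.~Cucker and E.~Mordecki. Flocking in noisy environments. \emph{J. Math. Pures Appl.}, 89:278--296, 2008. arXiv:0706.3343.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{Davies} R.~B. Davies. Hypothesis testing when a nuisance parameter is present only under the alternative. \emph{Biometrika}, 64:247--254, 1977.

\bibitem{DHK} J.-G. Dong, S.-Y. Ha, and D.~Kim. Emergent behaviors of continuous and discrete thermomechanical Cucker--Smale models on general digraphs. arXiv:1812.02874, 2018.

\bibitem{Efron} B.~Efron. The length heuristic for simultaneous hypothesis tests. \emph{Biometrika}, 84:143--157, 1997.

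\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker--Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.}, 7:297--325, 2009.

\bibitem{HZ} S.-Y. Ha and X.~Zhang. Uniform-in-time transition from discrete dynamics to continuous dynamics in the Cucker--Smale flocking. \emph{Math. Models Methods Appl. Sci.}, 28:1699--1735, 2018.

\bibitem{HNW} E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, second edition, 1993.

\bibitem{Hunter} D.~Hunter. An upper bound for the probability of a union. \emph{J. Appl. Probab.}, 13:597--603, 1976.

\bibitem{Shang} Y.~Shang. Emergence in random noisy environments. arXiv:0909.3343, 2009.

\bibitem{Vicsek} T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen, and O.~Shochet. Novel type of phase transition in a system of self-driven particles. \emph{Phys. Rev. Lett.}, 75:1226--1229, 1995.

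\bibitem{Worsley} K.~J. Worsley. An improved Bonferroni inequality and applications. \emph{Biometrika}, 69:297--302, 1982.

\end{thebibliography}
}
\end{document}
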